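# Twisted Poisson-like structures as AKSZ boundary conditions: a proof by completing the square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ikeda and Xu showed that twisted Poisson-like structures are boundary conditions of AKSZ sigma models, and that every QP manifold is a twisted QP manifold. We derive both results from one identity, $e^{-\iota_Q}\omega=\omega+d\alpha-\frac12(\alpha,\alpha)$. Its zero-form part gives the twisted master equation, and its integral gives the boundary master equation. We also show that their definition of a twisted QP manifold holds for every $\alpha$, and we correct their Nambu–Poisson example.

## 1. The theorem

### Conventions and the identity

Target manifolds are non-negatively graded. We write $C(L)$ for functions and $\Omega(L)$ for forms, with signs governed by total degree. The contraction $\iota_X$ is the derivation with $\iota_Xf=0$ and $\iota_Xdf=Xf$.

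A symplectic form $\omega$ of degree $n$ has total degree $n+2$. It defines a graded Poisson bracket by
$$\iota_{X_f}\omega=(-1)^{|f|-n}df,\qquad (f,g)=X_fg .$$
As usual, $(f,g)=-(-1)^{(|f|-n)(|g|-n)}(g,f)$ and $[X_f,X_g]=X_{(f,g)}$.

Let $|\alpha|=n+1$ and $Q=X_\alpha$. The triple $(L,\omega,\alpha)$ is a *QP manifold* if $(\alpha,\alpha)=0$. Whether or not this holds, $\iota_Q\omega=-d\alpha$ and $\iota_Q^2\omega=-(\alpha,\alpha)$. Hence
$$\boxed{\,e^{-\iota_Q}\omega=\omega+d\alpha-\tfrac12(\alpha,\alpha).\,}\tag{$\star$}$$
The operator $e^{-\iota_Q}$ is the substitution $f\mapsto f$, $df\mapsto df-Qf$. For a form $H$, let $H_\alpha$ be the zero-form part of $e^{-\iota_Q}H$. Thus $H_\alpha$ is obtained by replacing each $df$ in $H$ by $-Qf$.

### Statement

We recall the definitions of [IX]. Let $P$ be a QP manifold of degree $m$, with bracket $\{\,,\}$ and Hamiltonian $\Theta$, and let $\Lambda\subset P$ be Lagrangian. For $\alpha$ of degree $m$, put $\delta_\alpha=\{\cdot,\alpha\}$. Whenever $e^{\delta_\alpha}$ is defined, it preserves brackets. One calls $\alpha$ *canonical* if $e^{\delta_\alpha}\Theta|_\Lambda=0$.

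A triple $(L,\omega,\alpha)$ is a *twisted QP manifold* if $P=T^*[n+1]L$ has a QP structure $\Theta$ such that $\alpha$ is canonical for the zero section $L$ and
$$\{\{f,\Theta\},g\}|_L=(f,g)\qquad\text{for } f,g\in C(L).\tag{1}$$

Call $H\in\Omega(L)$ a *flux* if:

- it is closed, has total degree $n+2$, and has no two-form component;
- locally it is a polynomial in functions $b_i$ and their differentials, where $(b_i,b_j)=0$ for all $i,j$.

**Theorem.**

**(a)** *Use $\omega$ to identify $C(T^*[n+1]L)$ with $\Omega(L)$. For every flux $H$, the function $\Theta=\omega+H$ is a QP structure satisfying (1). A function $\alpha\in C(L)$ of degree $n+1$ is canonical if and only if*
$$\tfrac12(\alpha,\alpha)=H_\alpha .\tag{2}$$
*In particular, taking $H=0$, every QP manifold is a twisted QP manifold.*

**(b)** *Let $(P,\varpi=d\vartheta,\Theta)$ be any QP manifold of degree $m\ge1$, and let $\Lambda$ be Lagrangian with $\vartheta|_\Lambda=0$. Let $\Sigma$ be a compact oriented $(m+1)$-manifold with nonempty boundary. The AKSZ action of $e^{\delta_\alpha}\Theta$ on $\Sigma$, with boundary condition $\Lambda$, satisfies the classical master equation if and only if $\alpha$ is canonical.*

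**(c)** *Twisted Poisson structures, quasi-Poisson structures, twisted Courant algebroids, twisted higher Dorfman structures and Nambu–Poisson structures are given by canonical functions. By (b), they are AKSZ boundary conditions.*

Part (a) contains [IX, Theorem 5.1], with the same bulk Hamiltonian. Part (b) contains [IX, Propositions 3.2 and 3.5]. On a cotangent bundle it applies with the Liouville form and the zero section. Part (c) is their main result on the structures "known in the literature", which we take to mean the list in [IX, §4.2].

### Earlier proofs and what is new

The proof in [IX] has three separate steps. It computes the boundary term of the master equation, constructs a bulk Hamiltonian from the Poisson bivector, and expands $e^{\delta_\alpha}\Theta$ in coordinates example by example. These calculations are mostly left to the reader, and the Nambu case is quoted from [BJ].

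Lang, Sheng and Xu [LSX] recast the theory in terms of $L_\infty$-algebras and Maurer–Cartan elements, with one $L_\infty$-structure for each example. The twisted and quasi-Poisson cases are also in [T]. Cueca [C] treats Nambu structures through higher Dirac structures. The sufficiency in (b) is standard [CF, HP, PSV].

Our ingredients are known. The bracket (3) below is Koszul's [K]. Shifted tangent bundles serve as AKSZ targets in [PSV, BKK]. The substitution $e^{-\iota_Q}$ and the transgression formula (5) are due to Kotov and Strobl [KS]; see also [BGS].

What is new is the proof built on the following observation: **the canonical transformation $e^{\delta_\alpha}$ of Ikeda and Xu is this same substitution, and their Hamiltonians are closed forms.** (The quasi-Poisson Hamiltonian has an additional Lie algebra term.) Then $(\star)$ proves both (a) and (b), the bulk master equations become $dH=0$, and the examples follow by substitution. Neither $L_\infty$-algebras nor coordinate expansions of iterated brackets are needed. I have not found the corollary in §2 or the correction in §4.4 elsewhere.

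## 2. Proof of (a)

By definition, $C(T^*[n+1]L)$ is the graded symmetric algebra over $C(L)$ on the symbols $p_X$ of vector fields, with $|p_X|=|X|+n+1$ and
$$\{f,g\}=0,\qquad \{p_X,f\}=Xf,\qquad \{p_X,p_Y\}=p_{[X,Y]}.$$
Since $\omega$ is nondegenerate, setting $p_X=\iota_X\omega$ identifies this algebra with $\Omega(L)$. Restriction to $L$ takes the zero-form part. We have $df=(-1)^{|f|-n}p_{X_f}$, so the bracket becomes
$$\{f,g\}=0,\qquad \{f,dg\}=(f,g),\qquad \{df,dg\}=d(f,g).\tag{3}$$

Comparing derivations on the generators $g$ and $dg$ gives
$$\{f,\cdot\}=\iota_{X_f},\qquad \{df,\cdot\}=d\,\iota_{X_f}+(-1)^{|f|-n}\iota_{X_f}d .$$
Applied to $\omega$, these give $\{f,\omega\}=p_{X_f}$ and $\{df,\omega\}=0$. Equivalently, $\{\omega,f\}=df$ and $\{\omega,df\}=0$, so
$$\{\omega,\cdot\}=d .$$

By (3), the $b_i$ and $db_i$ all commute, so $\{H,H\}=0$. Therefore
$$\{\Theta,\Theta\}=d\omega+2\,dH=0 .$$
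Only the two-form part of $\Theta$ contributes to (1), and $\{\{f,\omega\},g\}=\{p_{X_f},g\}=(f,g)$.

Finally, $\delta_\alpha=-\{\alpha,\cdot\}=-\iota_Q$. The zero-form part of $(\star)$ now gives
$$e^{\delta_\alpha}\Theta|_L=-\tfrac12(\alpha,\alpha)+H_\alpha .\qquad\blacksquare$$

Ikeda and Xu remark that it is unclear how to decide whether a given triple is a twisted QP manifold [IX, §4.1]. In fact it always is.

**Corollary.** *For every $\alpha$ of degree $n+1$, the triple $(L,\omega,\alpha)$ is a twisted QP manifold.*

*Proof.* Take $\Theta=e^{-\delta_\alpha}\omega=\omega-d\alpha-\frac12(\alpha,\alpha)$. It commutes with itself because $\omega$ does. Its two-form part is $\omega$, so (1) holds. Also $e^{\delta_\alpha}\Theta=\omega$ vanishes on $L$. $\blacksquare$

The content of the theorem is therefore that the bulk Hamiltonian $\omega+H$ does not depend on $\alpha$.

## 3. Proof of (b)

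Since $e^{\delta_\alpha}\Theta$ is again a QP structure, we may rename it $\Theta$. We must show that the master equation holds exactly when $\Theta|_\Lambda=0$. Put $K=\{\Theta,\cdot\}$.

**The model.** Let $\mathcal A$ be the algebra of forms on $\Sigma$ depending on auxiliary graded parameters. A field $T[1]\Sigma\to P$ is a degree-preserving homomorphism $\phi:C(P)\to\mathcal A$. A tangent vector at $\phi$ is a derivation $v:C(P)\to\mathcal A$ over $\phi$. It acts on $\mathcal A\otimes_{C(P)}\Omega(P)$ by the $\mathcal A$-linear contraction $\iota_vdf=vf$. The action and the symplectic pairing of [AKSZ] are
$$S=\int_\Sigma\phi^*(\vartheta+\Theta),\qquad \langle v,w\rangle=\int_\Sigma\iota_v\iota_w\varpi .$$
Here $\phi^*\beta=\iota_D^k\beta/k!$ for a $k$-form $\beta$, where $D=d\circ\phi$. Put $F=D-\phi\circ K$.

**Two applications of Stokes' theorem.** Under a variation $v$ of degree zero, Cartan's formula shows that $\phi^*\vartheta$ varies by $\iota_v\iota_D\varpi+d\,\iota_v\vartheta$. The term $\phi^*\Theta$ varies by $\iota_vd\Theta=-\iota_v\iota_K\varpi$. Hence
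$$v(S)=\langle v,F\rangle+\int_{\partial\Sigma}\iota_v\vartheta .\tag{4}$$
Thus $F$ is the Euler–Lagrange derivative of $S$, and $\{S,S\}=\pm\langle F,F\rangle$, with a sign fixed by convention.

Expand the square and apply $(\star)$ to $(P,\varpi,\Theta)$:
$$\tfrac12(\iota_D-\iota_K)^2\varpi=\phi^*(e^{-\iota_K}\varpi)=\phi^*(\varpi+d\Theta)=d\,\phi^*(\vartheta+\Theta).$$
Therefore
$$\tfrac12\langle F,F\rangle=\int_{\partial\Sigma}\phi^*(\vartheta+\Theta).\tag{5}$$
This also proves [IX, Theorem 3.1].

**Sufficiency.** Let $I$ be the ideal of $\Lambda$. The boundary condition says that $\phi(I)$ pulls back to zero on $\partial\Sigma$. Since $\vartheta|_\Lambda=0$, it removes the boundary term in (4).

Suppose $\Theta\in I$. Then $K(I)\subset\{I,I\}\subset I$, so $F(I)$ also pulls back to zero on $\partial\Sigma$. Hence $F$ is tangent to the constrained space of fields, and is the Hamiltonian vector field of $S$ there. By (5), $\{S,S\}=0$.

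**Necessity.** Choose an $m$-form $\eta$ on $\Sigma$ with $\int_{\partial\Sigma}\eta=1$. Take as parameters $C(\Lambda)$ and a variable $\epsilon$ of degree $-m$. Since $\eta^2=0$, the formula
$$\phi(f)=(1+|f|\,\epsilon\eta)\,f|_\Lambda$$
defines a field with values in $\Lambda$. For this field, (5) equals $\pm(m+1)\,\epsilon\,\Theta|_\Lambda$. So the master equation forces $\Theta|_\Lambda=0$. $\blacksquare$

## 4. Proof of (c)

In Darboux coordinates on $L$, the momentum conjugate to a coordinate is, up to sign, the differential of its partner. For example, $q^i$ and $\xi_i$ in [IX] are $\pm dx^i$ and $\pm dp_i$. This identifies their Hamiltonians with those below, up to sign conventions.

### 4.1 Twisted Poisson and quasi-Poisson structures

Let $L=T^*[1]M$. Its functions are multivector fields, with the Schouten bracket. A closed three-form $H$ on $M$ is a flux. For a bivector $\alpha=\pi$ we have $-Qf=\pi^\sharp df$, so (2) reads
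$$\tfrac12[\pi,\pi]=(\wedge^3\pi^\sharp)H .$$
This is the definition of a twisted Poisson structure [SW].

Now take the product of the bulk with $T^*[2]\mathfrak g[1]$, where $\mathfrak g$ is a Lie algebra. Use coordinates $u^a$ and momenta $v_a$, and add to $\Theta$ the function
$$\tfrac12C_{ab}^c\,u^au^bv_c+R(v),\qquad R\in(\wedge^3\mathfrak g)^{\mathfrak g}.$$
It commutes with itself by the Jacobi identity and the invariance of $R$.

Let $\alpha=\pi+u^a\rho_a$, with vector fields $\rho_a$ on $M$. Then $e^{\delta_\alpha}$ sends $v_a$ to $v_a+\rho_a$, and $(\star)$ applies with the $u^a$ as odd constants. So $\alpha$ is canonical exactly when
$$\tfrac12[\pi,\pi]+u^a[\rho_a,\pi]+\tfrac12u^au^b[\rho_a,\rho_b]=H_\alpha+R(\rho)+\tfrac12u^au^bC_{ab}^c\,\rho_c .$$
For $H=0$, compare powers of $u$. The equation says that $\rho$ is an action, that $\pi$ is invariant, and that $\frac12[\pi,\pi]=R(\rho)$. With $R$ the suitably normalized Cartan tensor, this is the definition of a quasi-Poisson structure [AKM].

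### 4.2 Twisted Courant algebroids

On any $L$, put $G=\frac12(\alpha,\alpha)$, so that $Q^2=(G,\cdot)$. For functions of degree $n-1$, put $[a,b]=(Qa,b)$. Then $Q[a,b]=(Q^2a,b)+(Qa,Qb)$. Bracketing with $c$ gives
$$J(a,b,c):=[a,[b,c]]-[[a,b],c]-[b,[a,c]]=-(((G,a),b),c).\tag{6}$$

Let $E\to M$ be a pseudo-Euclidean bundle of positive rank. Let $L$ be its symplectic manifold of degree two [R], with Darboux coordinates $x,u,p$ of degrees $0,1,2$. The functions of degree one are the sections of $E$, and their bracket is the metric.

We use the following dictionary from [R], which involves no integrability condition. Through $\rho(e)f=(Qe,f)$ and $[e,e']=(Qe,e')$, functions $\alpha$ of degree three correspond bijectively to anchors and brackets satisfying the Leibniz rule, invariance of the metric, and $[e,e]=\frac12\rho^*d(e,e)$. In an orthonormal frame, the coefficients of $\alpha$ are, up to sign, those of $\rho(e_a)$ and the functions $([e_a,e_b],e_c)$.

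Take the flux $-H$, where $H$ is a closed four-form on $M$. Since $Qf=\rho^*df$ for $f\in C^\infty(M)$, equation (2) reads $G+\rho^*H=0$.

A function of positive degree that commutes with all sections is zero. Indeed, commuting with the $u^a$ makes it independent of $u$, and commuting also with the $x^iu^a$ makes it independent of $p$. So we lose nothing by bracketing the equation with three sections. By (6), it is equivalent to
$$J(a,b,c)=\rho^*\big(H(\rho a,\rho b,\rho c,\cdot)\big).$$
This is the remaining axiom of an $H$-twisted Courant algebroid [HS].

### 4.3 Twisted higher Dorfman structures

Let $L=T^*[n]E[1]$. Sections of $E\oplus\wedge^{n-1}E^*$ are functions of degree $n-1$. Sections of $E$ and functions on $M$ all commute with one another.

Let $H$ be a closed $(n+2)$-form on $M$, and regard any $C\in\Omega^2(M,E)$ as a two-form on $L$. Then $H+dC$ is a flux. When the components of $C$ are closed, it gives the Hamiltonian of [IX, Example 4.3].

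Take $\alpha=\mu+h$. Here $\mu$ is the symbol of a degree-one derivation $d_E$ of $\Gamma(\wedge E^*)$, with anchor $\rho$, and $h\in\Gamma(\wedge^{n+1}E^*)$. The structures of that example are by definition the canonical functions of this form, so they are the solutions of (2).

For $C=0$, separating fibre degrees in (2) gives
$$d_E^2=0,\qquad d_Eh=(-1)^n\rho^*H .$$
By (6), the higher Dorfman bracket then has $J(a,b,c)=(-1)^{n+1}(((\rho^*H,a),b),c)$. Thus its Leibniz identity is broken by the closed form $H$, as asserted in [IX].

### 4.4 Nambu–Poisson structures

An $r$-vector field $\pi$, with $r\ge3$, is Nambu–Poisson if it is preserved by all the fields $\pi(df_1,\dots,df_{r-1},\cdot)$. As in [IX], we assume that $\pi$ is pointwise decomposable; every Nambu–Poisson tensor is [G]. It then spans a distribution $\mathcal D$ of rank $r$ on $U=\{\pi\neq0\}$.

Recall that $\pi$ is Nambu–Poisson exactly when $\mathcal D$ is involutive. In one direction, the fields above span $\mathcal D$ and preserve it. In the other, Frobenius' theorem and a change of one coordinate give $\pi=\partial_1\wedge\dots\wedge\partial_r$ near each point of $U$. There the fields above preserve $\pi$, being divergence-free along the leaves. At a zero of $\pi$, both the field and $\pi$ vanish, so the Lie derivative vanishes too.

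**The realization in [IX].** Put $n=r-1$, $E=\wedge^nT^*M$ and $L=T^*[n]E[1]$. Let $v_I$ be the fibre coordinates on $E[1]$. Up to sign, the flux is $H=d(v_I\,dx^I)$, and $\alpha$ is the symbol of $v_IY^I$, where $Y^I=\pi(dx^I,\cdot)$. This $\alpha$ depends on the chart.

Since $Qv_I=0$, we have $H_\alpha=0$. So (2) says that $[Y^I,Y^J]=0$ for all $I,J$. The $Y^I$ span $\mathcal D$, and they commute in the charts just constructed. Hence:

*$\pi$ is Nambu–Poisson if and only if each point of $U$ has a chart in which $\alpha$ is canonical.*

Proposition 4.3 of [IX] omits the choice of chart, and is false for arbitrary charts. The tensor $x^1\partial_1\wedge\partial_2\wedge\partial_3$ on $\mathbb R^3$ is Nambu–Poisson, but $[Y^{23},Y^{12}]=x^1\partial_3\ne0$.

**A global realization.** A different bulk covers all of $M$, including the zeros of $\pi$. It uses the familiar idea of fixing arguments of the bracket [GM]. Embed $M$ in a vector space $V$. For $\ell\in(V^*)^{r-2}$, put
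$$\Pi_\ell=\pi(d\ell_1,\dots,d\ell_{r-2},\cdot,\cdot).$$
These form a single bivector $\Pi$ on $M\times(V^*)^{r-2}$, which determines $\pi$. We claim that $\pi$ is Nambu–Poisson exactly when $\Pi$ is Poisson.

If $\pi$ is Nambu–Poisson, each Hamiltonian field of $\Pi_\ell$ preserves $\pi$ and the $\ell_i$. It therefore preserves $\Pi_\ell$, so $\Pi$ is Poisson.

Conversely, suppose $\Pi$ is Poisson. Near a point of $U$, choose $y^1,\dots,y^r\in V^*$ whose differentials form a coframe of $\mathcal D$, and let $e_1,\dots,e_r$ be the dual frame. Let $\ell$ consist of all the $y$'s except $y^i$ and $y^j$. Then $\Pi_\ell$ is a nowhere-zero multiple of $e_i\wedge e_j$. Its image is involutive because it is Poisson, so $[e_i,e_j]$ lies in $\mathcal D$. This proves the claim.

By §4.1 with $H=0$, the tensor $\pi$ is Nambu–Poisson if and only if $\Pi$ is a canonical function. This completes the proof of (c). $\blacksquare$
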